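\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bigabs}[1]{\bigl\lvert#1\bigr\rvert}
\newcommand{\bignorm}[1]{\bigl\lVert#1\bigr\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

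\title[Uo-convergence and fixed points in Orlicz spaces]
{Uo-convergence and the fixed point property\\ in Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Banach space has the fixed point property (FPP) if every nonexpansive self-map of a nonempty closed bounded convex set has a fixed point. We determine which Orlicz spaces have the FPP in their Luxemburg norm. In the first part of the paper, uo-convergence takes the place of weak compactness in a fixed point theorem for uniformly monotone Banach lattices. In the second part, we deduce that $L_\Phi[0,1]$ has the FPP iff it is separable and $\Phi$ is not linear, and that $L_\Phi(0,\infty)$ and $\ell_\Phi$ have the FPP iff they are separable and $\Phi'(0)=0$. In particular, the nonreflexive space $L\log L$ has the FPP. For the Orlicz norm, Dowling, Lennard and Turett showed in 1996 that the FPP on $[0,1]$ is equivalent to reflexivity.
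\end{abstract}

\maketitle

\section{Introduction}

A Banach space has the \term{fixed point property} (\term{FPP}) if every nonexpansive (that is, $1$-Lipschitz) self-map of a nonempty closed bounded convex subset has a fixed point. Much of the work on this property concerns its relation to reflexivity. A subspace of $L_1[0,1]$ has the FPP iff it is reflexive \cite{Maurey:81,Dowling:97}, and the recent preprint \cite{OpenAI:26} shows that all reflexive spaces have the FPP. On the other hand, Lin \cite{Lin:08} found an equivalent norm on $\ell_1$ with the FPP. It remains to decide which of the classical nonreflexive spaces have the FPP in their own norms.

An Orlicz space carries two standard norms, the Orlicz norm and the Luxemburg norm. For the first, the answer has been known for thirty years.

\begin{theorem}[\cite{Dowling:96}]\label{DLT}
An Orlicz space over a finite measure space which is not purely atomic has the FPP in the Orlicz norm iff it is reflexive.
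\end{theorem}

To our knowledge, the problem for the Luxemburg norm has remained open, even for $L\log L$. We solve it for the three classical measure spaces, and the answer is quite different. By an \term{Orlicz function} we mean a convex function $\Phi\colon[0,\infty)\to[0,\infty)$ which vanishes exactly at~$0$.

\begin{theorem}\label{main}
Let $\Phi$ be an Orlicz function, and equip the spaces below with the Luxemburg norm.
\begin{enumerate}
\item $L_\Phi[0,1]$ has the FPP iff it is separable and $\Phi$ is not linear.
\item Each of $L_\Phi(0,\infty)$ and $\ell_\Phi$ has the FPP iff it is separable and $\lim_{t\to0}\Phi(t)/t=0$.
\end{enumerate}
In all three cases, the space has the FPP iff it contains no asymptotically isometric copy of~$\ell_1$.
\end{theorem}

The closest earlier results grew out of Lin's argument. It was extended to spaces with a compactness property for a weaker topology in \cite{Hernandez:10}, and to spaces with suitable bases in \cite{Barrera:15,Castillo:18}. Dom\'inguez Benavides and Jap\'on \cite{Dominguez:21} showed that certain nonreflexive Nakano sequence spaces have the FPP in the Luxemburg norm. Together with Lin, they have recently given a criterion based on projection schemes, with applications to variable Lebesgue spaces \cite{Dominguez:26}. We know of no earlier example of a nonreflexive rearrangement invariant function space with the FPP. One difficulty is that bounded sets in such a space are neither relatively weakly compact nor relatively compact in measure. Koml\'os' Theorem gives a.e.\ convergent averages, and this is enough for affine maps \cite{Hernandez:12,Dominguez:18}. For a nonlinear map, however, averages of approximate fixed points need not be approximate fixed points.

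Our approach rests on the method of Gao, Troitsky and Xanthos \cite{GTX:17}, which we recall in Section~\ref{sec:uo}. Since uo-convergence passes to and from regular sublattices, an AL-representation turns it into a.e.\ convergence. Limits may then be found by measure theory and brought back to the lattice by the Koml\'os property, while order boundedness upgrades them to norm limits.

Section~\ref{sec:filters} deals with an arbitrary Banach space. Without compactness, minimal invariant sets need not exist, and we use maximal filters of invariant sets instead. Proposition~\ref{anchor} produces a filter along which a small step towards a prescribed point cannot substantially decrease the distance to approximate fixed points.

In Section~\ref{sec:lattices}, we give conditions on a uniformly monotone Banach lattice under which approximate fixed points converge in measure along every maximal filter. We then show that, in the absence of fixed points, a suitable step does decrease the distance, contrary to Proposition~\ref{anchor}. This yields a fixed point criterion (Theorem~\ref{criterion}). It applies, for example, to every uniformly monotone Banach lattice with a uniformly G\^ateaux differentiable norm.

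Section~\ref{sec:orlicz} contains the proof of Theorem~\ref{main} and an extension to Musielak-Orlicz and Calder\'on-Lozanovskii spaces. We do not use the result of \cite{OpenAI:26}.

\section{Uo-convergence and AL-representations}\label{sec:uo}

All spaces are real. We follow \cite{LT} for Banach lattice terminology. A sequence $(x_n)$ in a Banach lattice $X$ is \term{uo-convergent} to $x$ if $\abs{x_n-x}\wedge b$ converges to zero in order for every $b\in X_+$.

\begin{definition}
A Banach lattice is \term{uniformly monotone} if for all $M,\eps>0$ there exists $\eta>0$ such that
\begin{equation}\label{UM}
0\le y\le x,\quad\norm{x}\le M,\quad\norm{y}\ge\eps
\quad\Longrightarrow\quad\norm{x-y}\le\norm{x}-\eta.
\end{equation}
\end{definition}

By homogeneity, it is enough to verify this when $\norm{x}=1$. It follows from \eqref{UM} that norm bounded increasing positive sequences are Cauchy. Thus, a uniformly monotone Banach lattice is a KB-space and, in particular, is order continuous.

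Let $X$ be an order continuous Banach lattice with a weak unit. Then there is a probability measure $\Prob$ such that $X$ may be identified with an ideal of $L_1(\Prob)$ satisfying
\begin{displaymath}
L_\infty(\Prob)\subseteq X\subseteq L_1(\Prob),
\end{displaymath}
with continuous inclusions; see \cite[Remark~4.3 and Proposition~4.5]{GTX:17}. We call any such identification an \term{AL-representation}. A sequence uo-converges to $x$ in $X$ iff it converges to $x$ a.e.\ \cite[Theorem~3.2 and Remark~4.6]{GTX:17}. We write $\one$ for the constant one function and
$\varrho(x)=\int\abs{x}\wedge\one\,d\Prob$,
so that $\varrho(x-y)$ is a complete metric on $L_0(\Prob)$ for convergence in measure.

\begin{lemma}\label{transfer}
Let $X$ be a KB-space with an AL-representation.
\begin{enumerate}
\item\label{tr-limit} If a norm bounded sequence in $X$ converges in measure to a measurable function $y$, then $y\in X$.
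\item\label{tr-disj} If $(d_n)$ is a sequence in $X$ which tends to zero in measure and $b\in X$, then
\begin{displaymath}
\bignorm{\abs{d_n}\wedge\abs{b}}\to0
\quad\text{and}\quad
\norm{b-d_n}-\bignorm{\abs{b}+\abs{d_n}}\to0.
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{tr-limit} Pass to a subsequence converging to $y$ a.e. KB-spaces have the Koml\'os property \cite[Corollary~5.14]{GTX:17}, so the Ces\`aro means of a further subsequence uo-converge, hence converge a.e., to a vector of~$X$. This vector is~$y$.

\eqref{tr-disj} Every subsequence of $(d_n)$ has a further subsequence which is a.e.\ null, hence uo-null. Order continuity gives the first assertion. The second follows from
$0\le\abs{b}+\abs{d_n}-\abs{b-d_n}\le2\bigl(\abs{d_n}\wedge\abs{b}\bigr)$.
\end{proof}

\section{Maximal filters of invariant sets}\label{sec:filters}

In this section, $C$ is a nonempty closed bounded convex subset of a Banach space and $T\colon C\to C$ is nonexpansive. An \term{invariant set} is a nonempty closed convex set $K\subseteq C$ with $T(K)\subseteq K$. Every nonempty subset of $C$ lies in a smallest invariant set, its \term{invariant hull}. For an invariant set $K$ and $t>0$, put
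\begin{displaymath}
K^t=\bigl\{x\in C:\dist(x,K)\le t\bigr\},\qquad
K[t]=\bigl\{x\in K:\norm{Tx-x}\le t\bigr\}.
\end{displaymath}
The set $K^t$ is again invariant.

For $0<s<1$ and $x\in C$, let $R_sx$ be the unique $w\in C$ with $w=sx+(1-s)Tw$. It follows directly from this equation that $R_s$ is nonexpansive, that it maps every invariant set into itself, and that
\begin{equation}\label{resolvent}
\norm{TR_sx-R_sx}\le s\diam C,\qquad
\norm{R_sx-x}\le s^{-1}\norm{Tx-x}.
\end{equation}
In particular, the sets $K[t]$ are nonempty.

\begin{definition}
A \term{maximal filter} is a family $\F$ of invariant sets which is maximal with respect to the finite intersection property. We put
$\B(\F)=\bigl\{K[t]:K\in\F,\ t>0\bigr\}$.
A \term{Lyapunov function} is a convex $1$-Lipschitz function $\phi\colon C\to\mathbb R$ with $\phi\circ T\le\phi$.
\end{definition}

By Zorn's Lemma, every family of invariant sets with the finite intersection property extends to a maximal filter. A maximal filter $\F$ is closed under finite intersections, and it contains every invariant set which meets all its members. The family $\B(\F)$ is directed downwards.

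If $\norm{Tu_i-u_i}\to0$ along an ultrafilter, then $\phi(x)=\lim_i\norm{u_i-x}$ is a Lyapunov function. Nonempty sublevel sets of Lyapunov functions are invariant.

\begin{lemma}\label{limit}
Every Lyapunov function $\phi$ converges along every maximal filter $\F$ to
$\phi(\F):=\sup_{K\in\F}\inf_K\phi$. That is, for every $\eps>0$ we have $\abs{\phi-\phi(\F)}\le\eps$ on some member of~$\F$.
\end{lemma}

\begin{proof}
The set $\{\phi\le\phi(\F)+\eps\}$ meets all members of $\F$ and is invariant, so it belongs to~$\F$. Intersect it with a member of $\F$ on which $\phi\ge\phi(\F)-\eps$.
\end{proof}

The next result is our substitute for a compactness argument. Its proof follows Nadler's iteration for multivalued contractions \cite{Nadler:69}, with maximal filters in the role of points.

\begin{proposition}\label{anchor}
Let $z\in C$, $0<\lambda<1$ and $\delta>0$. There exists a maximal filter $\F$ such that
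\begin{displaymath}
\phi(\F)\le\delta+\sup_{x\in B}\phi\bigl((1-\lambda)x+\lambda z\bigr)
\end{displaymath}
for every Lyapunov function $\phi$ and every $B\in\B(\F)$.
\end{proposition}

\begin{proof}
Put $Sx=(1-\lambda)x+\lambda z$. For an invariant set $K$ and $0<t<1$, let $H(K,t)$ be the invariant hull of $\bigcup_{0<s\le t}SR_s(K)$. It increases with $K$ and with~$t$. Since each $SR_s$ is $(1-\lambda)$-Lipschitz and $H(K,t)^{(1-\lambda)\eta}$ is invariant, we have
\begin{equation}\label{hull}
H(K^\eta,t)\subseteq H(K,t)^{(1-\lambda)\eta}\qquad(\eta>0).
\end{equation}
For maximal filters $\F$ and $\G$, put
\begin{displaymath}
d(\F,\G)=\sup\bigl\{\dist(K,L):K\in\F,\ L\in\G\bigr\},
\end{displaymath}
where $\dist(K,L)=\inf\{\norm{x-y}:x\in K,\ y\in L\}$. Write $\F\to\G$ if $H(K,t)\in\G$ for all $K\in\F$ and all~$t$. These sets have the finite intersection property, so for every $\F$ there is $\G$ with $\F\to\G$.

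Fix $q$ with $1-\lambda<q<1$. We claim that if $\F\to\G$ and $d(\F,\G)<\eta$, then there is a maximal filter $\mathcal H$ with $\G\to\mathcal H$ and $d(\G,\mathcal H)<q\eta$. Choose $\eta'$ with $(1-\lambda)\eta<\eta'<q\eta$, and let $K\in\G$ and $0<t<1$. The set $K^\eta$ meets every member of $\F$, hence belongs to~$\F$. Therefore, $H(K^\eta,t)$ belongs to $\G$, and so it meets~$K$. By \eqref{hull},
\begin{displaymath}
H(K,t)\cap K^{\eta'}\ne\varnothing.
\end{displaymath}
As $K\in\G$ and $t$ vary, these invariant sets form a family which is directed downwards. Let $\mathcal H$ be a maximal filter containing it. Then $\mathcal H$ contains every $H(K,t)$ with $K\in\G$, so $\G\to\mathcal H$. It also contains every $K^{\eta'}$ with $K\in\G$, so $d(\G,\mathcal H)\le\eta'$. This proves the claim.

Since $d\le\diam C$, finitely many applications of the claim give $\F$ and $\G$ with $\F\to\G$ and $d(\F,\G)<\delta$. Let $\phi$ be a Lyapunov function, $B\in\B(\F)$ and $M=\sup_B\phi\circ S$. By \eqref{resolvent}, there are $K\in\F$ and $t$ such that $R_s(K)\subseteq B$ for all $s\le t$. The invariant set $\{\phi\le M\}$ then contains $H(K,t)$, which is a member of~$\G$. Every $L\in\F$ is at distance less than $\delta$ from this member, so $\inf_L\phi\le M+\delta$.
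\end{proof}

\section{Fixed points in uniformly monotone Banach lattices}\label{sec:lattices}

Up to Subsection~\ref{sub:smooth}, $X$ is a uniformly monotone Banach lattice with a fixed AL-representation, $C\subseteq X$ is nonempty, closed, bounded and convex, and $T\colon C\to C$ is nonexpansive.

Maurey \cite{Maurey:81} observed that, in a minimal weakly compact invariant set in $L_1$, approximate fixed points asymptotically take at most two values at each point. He combined this with the existence of metric segments of approximate fixed points; see \cite{Elton:83} for a version in uniformly monotone lattices. The next two lemmas adapt these ideas to maximal filters. Put
\begin{displaymath}
m(p,u,q)=(u-p)^+\wedge(q-u)^+.
\end{displaymath}

\begin{lemma}\label{two-values}
For every maximal filter $\F$ and every $\eps>0$ there exists $B\in\B(\F)$ such that $\varrho\bigl(m(p,u,q)\bigr)\le\eps$ for all $p,u,q\in B$.
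\end{lemma}

\begin{proof}
Otherwise, there is $\eps>0$ such that every $B\in\B(\F)$ contains $p_B,u_B,q_B$ with
$\Prob\{m(p_B,u_B,q_B)>2\eps\}>2\eps$.
Since $C$ is bounded in $L_1(\Prob)$, there is $M$ with $\Prob\{\abs{u}>M\}<\eps$ for all $u\in C$. Cover $[-M,M]$ by $N$ intervals of length~$\eps$. For one of these intervals, say $J_B$, the set
\begin{displaymath}
E_B=\bigl\{m(p_B,u_B,q_B)>2\eps\bigr\}\cap\{u_B\in J_B\}
\end{displaymath}
has measure at least $c:=\eps/N$.

We take limits along an ultrafilter on the directed set $\B(\F)$ which contains all tails. Restricting to a member of this ultrafilter, we may assume that $J_B$ does not depend on~$B$. Let $\phi(x)=\lim_B\norm{u_B-x}$; this is a Lyapunov function. If $h$ is the weak limit of $\chi_{E_B}$ in $L_2(\Prob)$, then
\begin{equation}\label{overlap}
\lim_D\lim_B\Prob(E_B\cap E_D)=\int h^2\,d\Prob\ge c^2.
\end{equation}
On $E_B\cap E_D$ we have $\abs{u_B-u_D}\le\eps$, hence $p_D+\eps\le u_B\le q_D-\eps$. It follows that
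\begin{displaymath}
\bigabs{u_B-\tfrac12(p_D+q_D)}
\le\tfrac12\bigl(\abs{u_B-p_D}+\abs{u_B-q_D}\bigr)-\eps\chi_{E_B\cap E_D}.
\end{displaymath}
The norm of $X$ dominates a multiple of the $L_1$-norm. Thus, \eqref{UM} and \eqref{overlap} give $\eta>0$ such that
\begin{displaymath}
\lim_D\phi\bigl(\tfrac12(p_D+q_D)\bigr)
\le\lim_D\tfrac12\bigl(\phi(p_D)+\phi(q_D)\bigr)-\eta.
\end{displaymath}
Since the members of $\F$ are convex, both limits equal $\phi(\F)$ by Lemma~\ref{limit}. This is a contradiction.
\end{proof}

\begin{definition}\label{def:div}
A norm bounded sequence $(v_n)$ in $X_+$ is \term{divisible} if for every $k$ there are sequences $(v_n^1),\dots,(v_n^k)$ in $X_+$ such that, as $n\to\infty$,
\begin{enumerate}
\item\label{div1} $v_n\le\sum_jv_n^j$, and $\norm{v_n^j}\le\frac1k\norm{v_n}+o(1)$ for every~$j$;
\item\label{div2} $\bigl(v_n-\bigvee_jv_n^j\bigr)^+\to0$ in measure.
\end{enumerate}
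\end{definition}

Subsequences and positive multiples of divisible sequences are divisible. We consider the following condition on~$X$.
\begin{itemize}
\item[(A)] Every divisible sequence tends to zero in measure.
\end{itemize}
It fails in $L_1[0,1]$, where the constant sequence $\one$ is divisible.

\begin{lemma}\label{cauchy}
If $X$ satisfies \textup{(A)}, then for every maximal filter $\F$ the family $\B(\F)$ contains sets of arbitrarily small $\varrho$-diameter.
\end{lemma}

\begin{proof}
Suppose that all members of $\B(\F)$ have $\varrho$-diameter greater than $\eps>0$. By Lemma~\ref{two-values}, there are $B_n=K_n[t_n]$, with $K_n\in\F$, such that $\varrho\bigl(m(p,u,q)\bigr)\le\frac1n$ for $p,u,q\in B_n$. Choose $s_n$ with $R_{s_n}(K_n)\subseteq B_n$, and then $p_n,q_n\in K_n[s_n/n]$ with $\varrho(p_n-q_n)>\eps$. By \eqref{resolvent}, $R_{s_n}$ moves $p_n$ and $q_n$ by at most $\frac1n$ in norm. Hence,
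$v_n=\abs{R_{s_n}p_n-R_{s_n}q_n}$
does not tend to zero in measure. We show that $(v_n)$ is divisible, contradicting~(A).

Fix $k$, and put
\begin{displaymath}
w_n^j=R_{s_n}\Bigl(\bigl(1-\tfrac jk\bigr)p_n+\tfrac jkq_n\Bigr)\in B_n\quad(0\le j\le k),
\qquad v_n^j=\abs{w_n^j-w_n^{j-1}}.
\end{displaymath}
Definition~\ref{def:div}\eqref{div1} holds because $R_{s_n}$ is nonexpansive. The functions
\begin{displaymath}
e_n=\sum_{j=0}^k\bigl(m(w_n^0,w_n^j,w_n^k)+m(w_n^k,w_n^j,w_n^0)\bigr)
\end{displaymath}
tend to zero in measure. At a point where $w_n^0\le w_n^k$, none of the values $w_n^j$ lies in the interval $(w_n^0+e_n,\,w_n^k-e_n)$. If this interval is nonempty, one of the $k$ steps must jump over it. The case $w_n^k\le w_n^0$ is symmetric. Thus, $v_n-2e_n\le\bigvee_jv_n^j$, which gives Definition~\ref{def:div}\eqref{div2}.
\end{proof}

For an invariant set $K$, let $\alpha(K)$ be the infimum of the norm diameters of the sequences $(x_n)$ in $K$ which converge in measure and satisfy $\norm{Tx_n-x_n}\to0$. As usual, $\inf\varnothing=\infty$.

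For $b\in X$, let $\pi(b)$ be the infimum of all $c\ge0$ with the following property: for all sufficiently small $\theta>0$,
\begin{equation}\label{pi}
\limsup_n\norm{v_n+\theta b}\le1+c\theta
\end{equation}
for every sequence $(v_n)$ which tends to zero in measure and satisfies $\limsup_n\norm{v_n}\le1$. Clearly, $\pi(-b)=\pi(b)\le\norm{b}$.

The idea behind the next estimate, that a small step towards a fixed vector decreases the asymptotic distance, comes from \cite{Lin:08}.

\begin{lemma}\label{radius}
Suppose that $X$ satisfies \textup{(A)}. For every invariant set $K$, every $z\in K$ and every $y\in X$,
\begin{displaymath}
\alpha(K)\le\sup_{x\in K}\norm{x-y}+\pi(y-z).
\end{displaymath}
\end{lemma}

\begin{proof}
We may assume that $K=C$ and that $\alpha(K)>\alpha_0$ for some $\alpha_0>0$. Put $r=\sup_{x\in K}\norm{x-y}$ and $b=y-z$. Fix $c>\pi(b)$ and $\eps>0$. Choose $0<\lambda<\frac12$ so small that \eqref{pi} holds for all $0<\theta\le2\lambda/\alpha_0$. Let $\F$ be given by Proposition~\ref{anchor} for $z$, $\lambda$ and $\delta=\lambda\eps$. Let $\mathcal U$ be an ultrafilter on $K$ containing $\B(\F)$, and put
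\begin{displaymath}
\phi(x)=\lim_{u,\,\mathcal U}\norm{u-x},\qquad\beta=\phi(\F).
\end{displaymath}
By Lemmas~\ref{limit} and~\ref{cauchy}, there is a decreasing sequence $(B_n)$ in $\B(\F)$ such that $B_n\subseteq K[\frac1n]$, the $\varrho$-diameter of $B_n$ is at most $\frac1n$, and $\phi<\beta+\frac1n$ on~$B_n$.

We first show that $\alpha(K)\le\beta$. Choose $x_n\in B_n$ recursively so that $\norm{x_n-x_l}<\beta+\frac1l$ for all $l<n$. This is possible because each of these finitely many conditions on $x_n$ defines a member of~$\mathcal U$. The sequence $(x_n)$ converges in measure, $\norm{Tx_n-x_n}\to0$, and its $l$-th tail has diameter at most $\beta+\frac1l$. Hence, $\alpha_0<\alpha(K)\le\beta$.

By the choice of $\F$, there are $p_n\in B_n$ with
$\phi\bigl((1-\lambda)p_n+\lambda z\bigr)>\beta-\lambda\eps-\frac1n$.
By the definition of $\phi$, there are $u_n\in B_n$ with
\begin{displaymath}
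\norm{u_n-p_n}<\beta+\tfrac1n,\qquad
\bignorm{u_n-(1-\lambda)p_n-\lambda z}>\beta-\lambda\eps-\tfrac1n.
\end{displaymath}
Put $v_n=(u_n-p_n)/\beta$ and $\theta=\frac{\lambda}{(1-\lambda)\beta}\le2\lambda/\alpha_0$. Then $v_n\to0$ in measure, $\limsup_n\norm{v_n}\le1$, and
\begin{displaymath}
u_n-(1-\lambda)p_n-\lambda z=(1-\lambda)\beta\,(v_n+\theta b)+\lambda(u_n-y).
\end{displaymath}
Now \eqref{pi} gives $\beta-\lambda\eps\le(1-\lambda)\beta+\lambda c+\lambda r$. Therefore, $\alpha(K)\le\beta\le r+c+\eps$.
\end{proof}

Our second condition on $X$ is the following.
\begin{itemize}
\item[(B)] There exists $\gamma<1$ such that $\norm{x}+\limsup_n\pi(d_n)\le\gamma$ whenever $x,d_n\in X$, $d_n\to0$ in measure, $\limsup_n\norm{d_n}\ge\frac14$ and $\limsup_n\norm{x-d_n}\le1$.
\end{itemize}

\begin{theorem}\label{criterion}
A uniformly monotone Banach lattice with an AL-rep\-re\-sen\-ta\-tion satisfying \textup{(A)} and \textup{(B)} has the FPP.
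\end{theorem}

\begin{proof}
We claim that $\alpha(K)=0$ for every invariant set~$K$. By Lemma~\ref{radius}, $\alpha(K)$ is finite. If it is positive, then after replacing $C$ with $tC$ and $T$ with $x\mapsto tT(x/t)$ for a suitable $t>0$, we may assume that
\begin{displaymath}
\max\{\gamma,\tfrac12\}<\alpha(K)<1.
\end{displaymath}
Take a sequence $(x_n)$ in $K$ of diameter less than $1$ such that $\norm{Tx_n-x_n}\to0$ and $(x_n)$ converges in measure to some~$y$. By Lemma~\ref{transfer}\eqref{tr-limit}, $y\in X$. Put $d_n=x_n-y$. Every tail of $(x_n)$ has diameter at least $\alpha(K)>\frac12$, so $\limsup_n\norm{d_n}\ge\frac14$. The set
\begin{displaymath}
L=\bigl\{p\in K:\limsup\nolimits_n\norm{p-x_n}\le1\bigr\}
\end{displaymath}
contains every $x_l$ and is invariant. By (B), $\norm{p-y}\le\gamma-\limsup_n\pi(d_n)$ for all $p\in L$. Lemma~\ref{radius}, applied to $L$ with $z=x_l$, yields
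\begin{displaymath}
\alpha(K)\le\alpha(L)\le\gamma-\limsup_n\pi(d_n)+\pi(d_l)
\end{displaymath}
for every~$l$. Hence, $\alpha(K)\le\gamma$. This contradiction proves the claim.

Let $K$ be invariant and $\eps>0$. By the claim, $K$ contains a sequence $(x_n)$ of diameter less than $\eps$ with $\norm{Tx_n-x_n}\to0$. Then $\{p\in K:\limsup_n\norm{p-x_n}\le\eps\}$ is an invariant subset of $K$ of diameter at most~$2\eps$. Consequently, there is a decreasing sequence of invariant sets whose diameters tend to zero. Their unique common point is fixed by~$T$.
\end{proof}

\begin{remark}\label{easy-B}
Condition (B) holds if $\pi(d_n)\to0$ for every norm bounded sequence $(d_n)$ which tends to zero in measure. Indeed, let $x$ and $(d_n)$ be as in~(B). Then $(d_n)$ is bounded, and $\limsup_n\bignorm{\abs{x}+\abs{d_n}}\le1$ by Lemma~\ref{transfer}\eqref{tr-disj}. Hence, $\norm{x}\le1-\eta$, where $\eta$ is given by \eqref{UM} for $M=2$ and $\eps=\frac15$.
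\end{remark}

\subsection{Order smoothness}\label{sub:smooth}

Both conditions follow from a property which does not refer to a representation. It is a directional version of Kurc's order uniform smoothness \cite{Kurc:93}.

\begin{definition}
A Banach lattice $X$ is \term{directionally order smooth} if for every $b\in X_+$,
\begin{displaymath}
\sup_{\norm{x}\le1}\bignorm{\abs{x}\vee\lambda b}\le1+o(\lambda)\quad\text{as }\lambda\downarrow0.
\end{displaymath}
\end{definition}

\begin{theorem}\label{smooth}
Every uniformly monotone, directionally order smooth Banach lattice has the FPP.
\end{theorem}

\begin{proof}
The invariant hull of a point is separable, so it lies in a principal band. Both hypotheses pass to bands. We may therefore assume that $X$ has a weak unit, and fix an AL-representation. We have
\begin{equation}\label{sup-inf}
\abs{v+\theta b}\le\abs{v}\vee\theta\abs{b}+\abs{v}\wedge\theta\abs{b}.
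\end{equation}
Together with Lemma~\ref{transfer}\eqref{tr-disj}, this shows that $\pi=0$. Thus, (B) holds by Remark~\ref{easy-B}.

Suppose that (A) fails. Passing to a subsequence and scaling, we obtain a divisible sequence $(v_n)$ with $\norm{v_n}\to2$ and $\inf_n\norm{v_n\wedge\one}>0$. Let $x_n=v_n^1$ and $y_n=v_n^2$ be as in Definition~\ref{def:div} for $k=2$. Choose positive functionals $f_n$ of norm one with $f_n(v_n)=\norm{v_n}$. Since $v_n\le x_n+y_n$ and $\norm{x_n},\norm{y_n}\le1+o(1)$, we get
\begin{displaymath}
f_n(x_n)\to1,\qquad f_n(y_n)\to1,\qquad f_n(x_n+y_n-v_n)\to0.
\end{displaymath}
Fix $\eps>0$, and choose $\lambda>0$ such that $\bignorm{\abs{x}\vee\lambda\one}\le1+\eps\lambda$ whenever $\norm{x}\le1$. From $x_n\vee\lambda\one=x_n+\lambda(\one-x_n/\lambda)^+$ we obtain
$\limsup_nf_n\bigl((\one-x_n/\lambda)^+\bigr)\le\eps$,
and likewise for~$y_n$.

Put $e_n=(v_n-x_n\vee y_n)^+$. Then $e_n\to0$ in measure and $x_n\wedge y_n\le(x_n+y_n-v_n)+e_n$. Hence,
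\begin{align*}
\one&\le(\one-x_n/\lambda)^++(\one-y_n/\lambda)^++\frac{x_n\wedge y_n}{\lambda}\wedge\one\\
&\le(\one-x_n/\lambda)^++(\one-y_n/\lambda)^++\frac{x_n+y_n-v_n}{\lambda}+\frac{e_n}{\lambda}\wedge\one.
\end{align*}
The last term is norm null by Lemma~\ref{transfer}\eqref{tr-disj}, so $\limsup_nf_n(\one)\le2\eps$. Thus, $f_n(\one)\to0$, and
\begin{displaymath}
\norm{v_n-v_n\wedge\one}\ge f_n(v_n)-f_n(\one)=\norm{v_n}-o(1).
\end{displaymath}
This contradicts \eqref{UM}. So (A) holds, and Theorem~\ref{criterion} applies.
\end{proof}

Neither hypothesis can be omitted. The space $L_1[0,1]$ is uniformly monotone, $c_0$ is directionally order smooth, and both fail the FPP.

\begin{corollary}
A uniformly monotone Banach lattice with a uniformly G\^ateaux differentiable norm has the FPP.
\end{corollary}

\begin{proof}
Let $b\ge0$. By assumption, $\norm{x+\lambda b}+\norm{x-\lambda b}\le2+o(\lambda)$ uniformly over the unit sphere. Since $\abs{x}\vee\lambda b=\frac12\bigl(\abs{x+\lambda b}+\abs{x-\lambda b}\bigr)$, and this vector increases with $\abs{x}$, the lattice is directionally order smooth.
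\end{proof}

\section{Orlicz spaces}\label{sec:orlicz}

Let $\mu$ be Lebesgue measure on $[0,1]$ or on $(0,\infty)$, or the counting measure on~$\mathbb N$. For an Orlicz function $\Phi$, put
\begin{displaymath}
I(x)=\int\Phi\bigl(\abs{x}\bigr)\,d\mu,\qquad
\norm{x}=\inf\bigl\{r>0:I(x/r)\le1\bigr\}.
\end{displaymath}
This is the \term{Luxemburg norm}, and $L_\Phi(\mu)$ consists of the functions for which it is finite. We have $\norm{x}\le1$ iff $I(x)\le1$. By convexity, $\norm{x}\le\max\{1,I(x)\}$, and $I(x+y)\ge I(x)+I(y)$ for $x,y\ge0$. The quotient $\Phi(t)/t$ is nondecreasing. We put
\begin{displaymath}
a=\lim_{t\to0}\frac{\Phi(t)}t,\qquad A=\lim_{t\to\infty}\frac{\Phi(t)}t.
\end{displaymath}
Thus, $0\le a\le A\le\infty$, and $\Phi$ is linear iff $a=A$.

We write $\Phi\in\Delta_2(\mu)$ if $\Phi(2t)/\Phi(t)$ is bounded for large $t$, for all $t$, or for small $t$, according as the underlying set is $[0,1]$, $(0,\infty)$, or~$\mathbb N$. We use the following standard facts; see \cite{Chen:96,LT,Rao:91}. If $\Phi\notin\Delta_2(\mu)$, then $L_\Phi(\mu)$ contains an isomorphic copy of~$\ell_\infty$. If $\Phi\in\Delta_2(\mu)$, then $L_\Phi(\mu)$ is separable, $I$ is bounded on bounded sets, and $I(x_n)\to0$ implies $\norm{x_n}\to0$. In this case the convex function $I$ is Lipschitz on bounded sets, and hence equals $1$ on the unit sphere.

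The following lemma is well known. We include the short proof.

\begin{lemma}\label{orlicz-UM}
If $\Phi\in\Delta_2(\mu)$, then $L_\Phi(\mu)$ is uniformly monotone.
\end{lemma}

\begin{proof}
Given $\eps>0$, there is $\delta>0$ such that $\norm{y}\ge\eps$ implies $I(y)\ge\delta$. If, in addition, $0\le y\le x$ and $\norm{x}=1$, then $I(x-y)\le1-\delta$. Since $I$ is Lipschitz on the unit ball and equals $1$ on the sphere, $\norm{x-y}$ is bounded away from~$1$.
\end{proof}

For $\norm{x}\le1$ and $b\in L_\Phi(\mu)$ we have $I\bigl(\abs{x}\vee\lambda\abs{b}\bigr)\le I(x)+I(\lambda b)$. Therefore,
\begin{equation}\label{orlicz-smooth}
\bignorm{\abs{x}\vee\lambda\abs{b}}\le1+I(\lambda b),
\qquad\text{and}\qquad
\lim_{\lambda\downarrow0}\frac{I(\lambda b)}{\lambda}=\int a\abs{b}\,d\mu
\end{equation}
by dominated convergence. Theorem~\ref{smooth} now gives the following.

\begin{proposition}\label{a-zero}
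If $\Phi\in\Delta_2(\mu)$ and $a=0$, then $L_\Phi(\mu)$ has the FPP.
\end{proposition}

When $a>0$, we return to Theorem~\ref{criterion}.

\begin{proposition}\label{a-positive}
Let $\mu$ be Lebesgue measure on $[0,1]$. If $\Phi\in\Delta_2(\mu)$ and $0<a<A$, then $L_\Phi[0,1]$ has the FPP.
\end{proposition}

\begin{proof}
The inclusion into $L_1[0,1]$ is an AL-representation. In view of Lemma~\ref{orlicz-UM}, it suffices to verify (A) and~(B).

Suppose that (A) fails. Passing to a subsequence, scaling, and using boundedness in $L_1$, we find a divisible sequence $(v_n)$ and numbers $0<\eps<M$ such that $\norm{v_n}\to1$ and the sets $E_n=\{\eps\le v_n\le M\}$ have measure at least~$\eps$. The slopes of $\Phi$ are at most $A$, and near zero they are close to $a<A$. Hence, $\Phi(M)/M<A$, and we may choose $k$ with $\Phi(k\eps)/(k\eps)>\Phi(M)/M$. Then $\frac1k\Phi(kt)>\Phi(t)$ on $[\eps,M]$. By compactness, there is $0<\delta<\eps$ such that
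\begin{equation}\label{gap}
\tfrac1k\Phi\bigl(k(t-\delta)\bigr)-\Phi(t)\ge\delta\qquad(\eps\le t\le M).
\end{equation}
Let $v_n^j$ be as in Definition~\ref{def:div} for this $k$, and put
\begin{displaymath}
g_n=\frac1k\sum_{j=1}^k\Phi(kv_n^j)-\Phi(v_n).
\end{displaymath}
By convexity, $g_n\ge0$. Since $I(v_n)\to1$ and $\limsup_nI(kv_n^j)\le1$, we get $\int g_n\,d\mu\to0$. By \eqref{gap}, however, $g_n\ge\delta$ on $E_n\cap\bigl\{\bigvee_jv_n^j\ge v_n-\delta\bigr\}$, and this set has measure at least $\eps-o(1)$. This contradiction proves~(A).

We turn to~(B). By \eqref{sup-inf}, \eqref{orlicz-smooth} and Lemma~\ref{transfer}\eqref{tr-disj},
\begin{displaymath}
\pi(b)\le a\norm{b}_1.
\end{displaymath}
If $A=\infty$, then bounded subsets of $L_\Phi[0,1]$ are uniformly integrable. So a bounded sequence which tends to zero in measure is null in $L_1$, and Remark~\ref{easy-B} applies.

Suppose that $A<\infty$, and put $s=a/A\in(0,1)$. Let $x$ and $(d_n)$ be as in (B), and put $\sigma=\limsup_nA\norm{d_n}_1$. Then $\limsup_n\pi(d_n)\le s\sigma$. Since $\Phi(t)\le At$, we have $\norm{d_n}\le A\norm{d_n}_1$, so $\sigma\ge\frac14$. For every $\eps>0$ there is $M$ such that
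\begin{displaymath}
0\le At-\Phi(t)\le\eps t+A\min\{t,M\}\qquad(t\ge0).
\end{displaymath}
As $(d_n)$ is bounded in $L_1$ and null in measure, $A\norm{d_n}_1-I(d_n)\to0$. By Lemma~\ref{transfer}\eqref{tr-disj},
\begin{displaymath}
I(x)+\sigma\le\limsup_nI\bigl(\abs{x}+\abs{d_n}\bigr)\le1.
\end{displaymath}
We claim that
\begin{displaymath}
\norm{x}\le r:=\frac{1-\sigma}{1-(1-s)\sigma}.
\end{displaymath}
If $\sigma=1$, then $x=0$. Otherwise, $0<r<1$. The function $\Phi$ is $A$-Lipschitz and $a\norm{x}_1\le I(x)$, so
\begin{displaymath}
I(x/r)\le I(x)+\frac{1-r}{r}A\norm{x}_1\le(1-\sigma)\Bigl(1+\frac{1-r}{sr}\Bigr)=1.
\end{displaymath}
This proves the claim. Finally,
\begin{displaymath}
1-r=\frac{s\sigma}{1-(1-s)\sigma}\ge s\sigma+s(1-s)\sigma^2.
\end{displaymath}
Hence, $\norm{x}+\limsup_n\pi(d_n)\le r+s\sigma\le1-s(1-s)/16$, and (B) holds.
\end{proof}

A Banach space contains an \term{asymptotically isometric copy of~$\ell_1$} if there are vectors $e_n$ in it and numbers $\eps_n\in(0,1)$ with $\eps_n\to0$ such that
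\begin{displaymath}
\sum_n(1-\eps_n)\abs{t_n}\le\Bigl\lVert\sum_nt_ne_n\Bigr\rVert\le\sum_n\abs{t_n}
\qquad\text{for all }(t_n)\in\ell_1.
\end{displaymath}
Such a space fails the FPP \cite{Dowling:97}. Every space isomorphic to $\ell_\infty$ contains such a copy \cite{Dowling:96}.

\begin{proof}[Proof of Theorem~\ref{main}]
Separability is equivalent to $\Phi\in\Delta_2(\mu)$. So the stated conditions imply the FPP by Propositions~\ref{a-zero} and~\ref{a-positive}, and the FPP excludes asymptotically isometric copies of~$\ell_1$. It is left to find such a copy when the conditions fail.

If the space is not separable, it contains~$\ell_\infty$. If $\Phi$ is linear, the space contains $\ell_1$ isometrically. Suppose, finally, that $\mu$ is infinite and $a>0$. Take disjoint sets $E_n$ with $\mu(E_n)=n$, and put $e_n=c_n\chi_{E_n}$, where $\Phi(c_n)=\frac1n$. Then $\norm{e_n}=1$ and $c_n\to0$. Since $\Phi(t)\ge at$, we have $\norm{x}\ge a\norm{x}_1$ for every~$x$. Therefore,
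\begin{displaymath}
\Bigl\lVert\sum_nt_ne_n\Bigr\rVert\ge\sum_n\frac{ac_n}{\Phi(c_n)}\abs{t_n},
\end{displaymath}
and $ac_n/\Phi(c_n)\to1$.
\end{proof}

\begin{example}
Let $\Phi(t)=t\log(1+t)$. The nonreflexive space $L\log L=L_\Phi[0,1]$ has the FPP in the Luxemburg norm, although it fails the FPP in the Orlicz norm by Theorem~\ref{DLT}. If $\Phi(t)=t/\log(1/t)$ near zero, then $\ell_\Phi$ is a nonreflexive space with a $1$-symmetric basis and the FPP. Theorem~\ref{main} needs neither smoothness, nor strict convexity, nor superlinear growth of~$\Phi$. For instance, $L_\Phi[0,1]$ has the FPP for $\Phi(t)=\max\{t,2t-1\}$, and its elements are just the integrable functions.
\end{example}

\subsection{Musielak-Orlicz and Calder\'on-Lozanovskii spaces}

Theorem~\ref{smooth} makes no use of rearrangement invariance. Let $E$ be a Banach function space over a $\sigma$-finite measure space~$\Omega$. Let $\varphi\colon\Omega\times[0,\infty)\to[0,\infty)$ be measurable, with each $\varphi(\omega,\cdot)$ an Orlicz function. The \term{Calder\'on-Lozanovskii space} $E_\varphi$ is defined by the Luxemburg norm associated with
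$I(x)=\bignorm{\varphi\bigl(\cdot,\abs{x}\bigr)}_E$.
For $E=L_1$ this is a Musielak-Orlicz space. If $E$ is a Lorentz space and $\varphi$ does not depend on $\omega$, it is an Orlicz-Lorentz space.

\begin{corollary}\label{CL}
Suppose that $E$ is uniformly monotone, that $\varphi(\omega,t)/t\to0$ as $t\to0$ for every~$\omega$, and that $\varphi(\omega,2t)\le q\varphi(\omega,t)$ for some constant $q$ and all $\omega$ and~$t$. Then $E_\varphi$ has the FPP.
\end{corollary}

\begin{proof}
The right derivative in $t$ satisfies $t\varphi'(\omega,t)\le\varphi(\omega,2t)\le q\varphi(\omega,t)$. Hence, $\varphi(\omega,ct)\le c^q\varphi(\omega,t)$ for $c\ge1$, and it follows that $\norm{x}^q\le I(x)\le\norm{x}$ on the unit ball. Let $0\le y\le x$ with $\norm{x}=1$ and $\norm{y}\ge\eps$. Then $I(x)=1$, $I(y)\ge\eps^q$, and $\varphi(\cdot,x-y)\le\varphi(\cdot,x)-\varphi(\cdot,y)$. Uniform monotonicity of $E$ gives $\norm{x-y}^q\le I(x-y)\le1-\eta$, with $\eta>0$ depending only on~$\eps$. So $E_\varphi$ is uniformly monotone.

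The inequality in \eqref{orlicz-smooth} holds with the same proof. Moreover, $\varphi\bigl(\cdot,\lambda\abs{b}\bigr)/\lambda\downarrow0$ as $\lambda\downarrow0$, so $I(\lambda b)=o(\lambda)$ by order continuity of~$E$. Thus, $E_\varphi$ is directionally order smooth, and Theorem~\ref{smooth} applies.
\end{proof}

\begin{remark}
Corollary~\ref{CL} includes the variable Lebesgue spaces $L^{p(\cdot)}$ for which $p$ is bounded and $p>1$ a.e., even when $\operatorname{ess\,inf}p=1$. The FPP in variable Lebesgue spaces is studied in \cite{Dominguez:21,Dominguez:26}, and we claim no priority for this special case.
\end{remark}

The last assertion of Theorem~\ref{main} suggests a question which we cannot answer.

\begin{problem}
Does every uniformly monotone Banach lattice without asymptotically isometric copies of $\ell_1$ have the FPP?
\end{problem}

\end{document}
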